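\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LG}{\mathcal{L}_G}
\newcommand{\lkp}{\lambda_{k+1}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\Def}{\overset{\mathrm{def}}{=}}
\newcommand{\fro}[1]{\lVert #1\rVert_F}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Tr}{Tr}

\title{Approximate Spectral Clustering:\\ A Short Proof of the Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate Spectral Clustering embeds a graph by the Power method and clusters
the embedded nodes with a $k$-means algorithm. Kolev and Mehlhorn proved that,
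under an eigenvalue gap assumption, it efficiently recovers each cluster of an
optimal $k$-way partition up to a small relative error.

We give a short proof of their theorem. It rests on the known fact that the
$k$-means cost of a spectral embedding is a squared distance between subspaces.
The triangle inequality places the computed partition near the optimal one, and
a majority vote matches their clusters. No cluster centers are estimated. The
proof needs a smaller gap than the original and gives a smaller error, for both
the exact and the approximate embedding.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes, $m$ edges and
positive degrees $d(v)$. A nonempty set $S\subsetneq V$ has \emph{volume}
$\mu(S)\Def\sum_{v\in S}d(v)$ and \emph{conductance}
\[
  \phi(S)\Def\frac{|E(S,\overline S)|}{\min\{\mu(S),\mu(\overline S)\}}.
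\]
The $k$-way partitioning problem asks for a partition of $V$ into $k$ nonempty
clusters whose largest conductance is as small as possible.

\subsubsection*{Approximate Spectral Clustering}

Spectral Clustering represents each node by its entries in the bottom $k$
eigenvectors of the normalized Laplacian and runs $k$-means on this Spectral
Embedding (SE). Approximate Spectral Clustering (ASC) uses the Power method in
place of exact eigenvectors, and a fast approximation algorithm for $k$-means.
An analysis of ASC has to show that a cheap $k$-means partition is near an
optimal partition of $G$, and that a cheap partition is found quickly.

\subsubsection*{Prior Work}

Peng, Sun and Zanetti~\cite{PSZ17} proved the first statement for the exact SE
under a gap assumption. They assign an estimated center to each optimal cluster,
show that these centers are far apart, and deduce by a case analysis that every
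distant partition is expensive. Kolev and Mehlhorn~\cite{KM} sharpened this
argument and extended it to ASC, using the work of Boutsidis et
al.~\cite{BKG15} on the Power method and the Lloyd-type algorithm of Ostrovsky
et al.~\cite{ORSS12}.

Later analyses are shorter but keep the centers. Mizutani~\cite{Miz21} obtains
them from an orthogonal alignment of the eigenvectors with the cluster
indicators. For the exact SE, he improves the gap of~\cite{KM} by a factor of
$k^2$ and the error by a factor of $k$. Macgregor and Sun~\cite{MS22} bound the
cost of the optimal partition in a few lines, and then separate the centers in a
sequence of lemmas. They need only a constant gap, but assume almost balanced
clusters, as does Macgregor~\cite{Mac23} in his analysis of the Power method. Li
et al.~\cite{LLQ26} take the same route for degree-corrected embeddings.

Our proof is closest to a different line of work, which treats partitions as
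subspaces. Bach and Jordan~\cite{BJ03} identified the weighted $k$-means cost of
the SE with a squared distance between projections; see~\cite{CW26} for a recent
use. Meil\u{a}, Shortreed and Xu~\cite{MSX05} compared two good partitions by
way of the eigenspace. Meil\u{a}~\cite{Mei12} related the resulting distance to
the total misclassification error, in terms of the extreme cluster weights.
Sinop~\cite{Sin16} showed that if the subspaces of two partitions are close in
spectral norm, then their clusters are close one by one, whatever their sizes.

\subsubsection*{Our Contribution: An Overview}

We carry out the whole analysis of ASC with the distance of Bach and Jordan. It
takes three lemmas, each proved from scratch in at most half a page. Beyond
textbook facts, the only result we import is the guarantee of the $k$-means
algorithm named in the theorem, which~\cite{KM} imports as well.

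\subsection{Notation}

\subsubsection*{$k$-means Clustering Problem}

For a partition $R$ of the rows of a matrix $Z$, let $\Cost(R;Z)$ be the sum of
the squared distances from the rows to the means of their clusters. Let
$\triangle_k(Z)$ be the least cost of a partition into $k$ clusters. Such a
partition is \emph{$\alpha$-approximate}, for $\alpha\ge1$, if it costs at most
$\alpha\triangle_k(Z)$.

\subsubsection*{Spectral Embeddings}

Let $D$ and $A_G$ be the degree and adjacency matrices. The normalized Laplacian
$\LG=I-D^{-1/2}A_GD^{-1/2}$ has eigenvalues
$0=\lambda_1\le\dots\le\lambda_n\le2$ and orthonormal eigenvectors
$f_1,\dots,f_n$. Throughout, $3\le k<n$ and $\lkp>0$.

The \emph{canonical} SE is $Y=[f_1\ \cdots\ f_k]$. Let $M=2I-\LG$, and let
$S\in\R^{n\times k}$ have independent standard Gaussian entries. The
\emph{approximate} SE after $p$ iterations is the matrix $\wY\in\R^{n\times k}$
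of left singular vectors of $M^pS$.

For a matrix $Z$ with rows indexed by $V$, let $Z'$ be the matrix with $2m$ rows
that contains $d(v)$ copies of $Z(v,:)/\sqrt{d(v)}$ for each node $v$. The
\emph{normalized} SE is $Y'$, and the \emph{approximate normalized} SE is
$\wY'$. As in~\cite{KM}, a computed clustering is taken to keep the copies of
each node together, so that it is a partition of $V$. One assignment of the
nodes to their nearest centers enforces this without raising the cost.

\subsection{Our Contribution}

Among the $k$-way partitions of $V$ that minimize $\max_i\phi(P_i)$, fix one,
$P=(P_1,\dots,P_k)$, of least average conductance
$\widehat\rho_{\mathrm{avr}}(k)$. Put
\[
  \Psi\Def\frac{\lkp}{\widehat\rho_{\mathrm{avr}}(k)}
  \qquad\text{and}\qquad
  \tau\Def\frac{k}{\Psi}=\frac1{\lkp}\sum_{i=1}^k\phi(P_i).
\]
A nonzero conductance is at least $1/m$, and $\lkp\le2$. Hence
\begin{equation}\label{eq:tau}
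  \tau>0\quad\Longrightarrow\quad\tau\ge\frac1{2m}\ge\frac1{n^2}.
\end{equation}
We call a partition $A=(A_1,\dots,A_k)$ of $V$ \emph{$\eps$-close to $P$} if its
clusters can be numbered so that, for every $i$,
\[
  \mu(A_i\sd P_i)\le\eps\,\mu(P_i)
  \qquad\text{and}\qquad
  \phi(A_i)\le(1+2\eps)\,\phi(P_i)+2\eps.
\]
In these terms, the theorem of Kolev and Mehlhorn reads as follows. The Remarks
below concern its range of $\alpha$ and its running time.

\begin{thm}[{\cite[Theorem 2]{KM}}]\label{thm:KM}
Suppose that $\delta\Def20^4k^3/\Psi\le1/2$.

a) An $\alpha$-approximate $k$-means partition of $Y'$ is
$\alpha\delta/(10^3k)$-close to $P$.

b) Suppose also that $k/\delta\ge10^9$ and $\triangle_k(Y')\ge n^{-O(1)}$.
Applied to $\wY'$, the algorithm of Ostrovsky et al.\ finds with constant
probability, in time $O(m(k^2+\frac{\ln n}{\lkp}))$, a partition that is
$2\delta/(10^3k)$-close to $P$.
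\end{thm}

We prove it in the following stronger form.

\begin{thm}\label{thm:main}
a) (Structure) If $8\alpha\tau<1$, then an $\alpha$-approximate $k$-means
partition of $Y'$ is $8\alpha\tau$-close to $P$.

b) (Algorithm) Suppose that $0<\tau\le10^{-14}$ and $p\ge20\ln n/\lkp$. Applied
to $\wY'$, the algorithm of Ostrovsky et al.\ finds with constant probability,
in time $O(mk^2+k^4)$, a partition that is $33\tau$-close to $P$. Computing
$\wY'$ takes $p$ multiplications of an $n\times k$ matrix by $M$, and $O(mk^2)$
further operations.
\end{thm}

To recover Theorem~\ref{thm:KM}, substitute $\delta=20^4k^2\tau$. Its two error
bounds become $160\alpha k\tau$ and $320k\tau$, which exceed ours. In Part~(b),
$k/\delta\ge10^9$ gives $\tau\le10^{-14}$, and $\triangle_k(Y')>0$ gives
$\tau>0$ by~\eqref{eq:opt} below. Finally, $\delta\le1/2$ and~\eqref{eq:tau}
give $k^2\le m$, so the term $k^4$ is absorbed by $mk^2$.

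The order of the bound in Part~(a) is due to Mizutani~\cite{Miz21}, who obtains
the volume error $200\alpha\tau$ when $300\alpha\tau\le1$.

\subsubsection*{Remarks}

\emph{The range of $\alpha$.} No bound on $\alpha$ is printed in~\cite{KM}, but
the proof there applies its Volume Overlap lemma with the parameter
$64\alpha k^2\tau$, which must be below $1$. Our condition $8\alpha\tau<1$ is
weaker. It covers every case in which the claimed volume error is less than
$20k\,\mu(P_i)$, and outside it the claimed conductance bound is trivial. Some
such condition is necessary: Appendix~\ref{app:alpha} gives a counterexample to
the volume bound of Theorem~\ref{thm:KM}(a) with $\alpha\tau\le128$.

\emph{The running time.} The $k$-means algorithm takes time $O(mk^2)$, within
the bound of Theorem~\ref{thm:KM}(b). Computing $M^pS$ takes $O(mkp)$ arithmetic
operations, here as in~\cite[Section 3.3]{KM}. With the embedding included, both
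proofs therefore give $O(m(k^2+\frac{k\ln n}{\lkp}))$. The printed bound omits a
factor $k$ in the second term, and we do not claim it for the plain Power
method. Appendix~\ref{app:time} attains the printed bound, embedding included,
with a modified embedding. The proof of Theorem~\ref{thm:main} uses neither
appendix.

\subsection{Our Techniques}

We use the result of Ostrovsky et al.\ in the form quoted
in~\cite[Theorem 3]{KM}. Its success probability at $\eps_0\Def6\cdot10^{-7}$ is
the source of the constant probability in both theorems.

\begin{thm}[{\cite[Theorem 4.15]{ORSS12}}]\label{thm:ORSS}
Let $Z\in\R^{N\times r}$ be \emph{$\eps$-separated}, that is,
$\triangle_k(Z)\le\eps^2\triangle_{k-1}(Z)$, where $0<\eps\le\eps_0$. With
probability $1-O(\sqrt\eps)$, the algorithm of Ostrovsky et al.\ finds a $k$-way
partition of cost at most $\frac{1-\eps^2}{1-37\eps^2}\triangle_k(Z)$. Its
running time is $O(Nkr+k^3r)$.
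\end{thm}

\subsubsection*{Our Analytical Approach}

The optimal partition, the exact SE, the approximate SE and the computed
partition each define a $k$-dimensional subspace of $\R^n$. The first two are
close because of the gap, the middle two because the Power method converges, and
the last two because their squared distance is the cost that $k$-means
minimizes. So the first and the last are close.

Two further steps remain. A majority vote turns closeness of subspaces into
closeness of clusters. It replaces the estimated centers, their separation and
the case analysis. A count of dimensions shows that $k-1$ clusters always cost
at least $1$. It replaces the lower bound on $\triangle_{k-1}(Y')$ in~\cite{KM}
and the transfer of that bound to $\wY'$.

\section{Structural Result}

\subsection{Notation}

Let $U$ and $W$ have $k$ and $\ell$ orthonormal columns, respectively. By
Pythagoras' theorem,
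\begin{equation}\label{eq:pyth}
  \fro{U-WW^\T U}^2=k-\fro{U^\T W}^2\ge k-\ell.
\end{equation}
For $\ell=k$ we define $\dist(U,W)\ge0$ by
\begin{equation}\label{eq:dist}
  \dist(U,W)^2\Def\fro{U-WW^\T U}^2=k-\fro{U^\T W}^2
  =\tfrac12\fro{UU^\T-WW^\T}^2.
\end{equation}
The last expression shows that $\dist$ is symmetric and satisfies the triangle
inequality.

For a partition $A$ of $V$, let $X_A$ be the matrix with the orthonormal columns
$D^{1/2}\chi_{A_i}/\sqrt{\mu(A_i)}$, where $\chi$ denotes a characteristic
vector.

\subsection{Technical Insights}

Let $R$ be a partition of the rows of $Z'$, and let $X$ have the columns
$\chi_{R_i}/\sqrt{|R_i|}$. Multiplication by $XX^\T$ replaces each row by the
mean of its cluster, so
\begin{equation}\label{eq:cost}
  \Cost(R;Z')=\fro{Z'-XX^\T Z'}^2.
\end{equation}
If $R$ comes from a partition $A$ of $V$, then $X=X_A'$. Moreover, the map
$Z\mapsto Z'$ preserves inner products of columns. Thus \eqref{eq:pyth} and
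\eqref{eq:dist} give, for every $U\in\R^{n\times k}$ with orthonormal columns
and every $k$-way partition $A$ of $V$,
\begin{equation}\label{eq:key}
  \Cost(A;U')=\dist(U,X_A)^2
  \qquad\text{and}\qquad
  \triangle_{k-1}(U')\ge1.
\end{equation}
The identity is that of Bach and Jordan~\cite{BJ03}. The inequality also shows
that the computed clusterings below, whose cost is less than $1$, have no empty
cluster.

We need two lemmas. The first is known, see~\cite{PSZ17}
and~\cite[Theorem 1]{MS22}. The second is a relative of the comparison theorems
in~\cite{Mei12,Sin16}.

\begin{lem}\label{lem:gap}
We have $\dist(X_P,Y)^2\le\tau$ and $\lambda_k\le\tau\lkp$.
\end{lem}

\begin{lem}[Volume Overlap]\label{lem:overlap}
If a $k$-way partition $A$ of $V$ satisfies $2\dist(X_P,X_A)^2\le\eps<1$, then
$A$ is $\eps$-close to $P$.
\end{lem}

\subsection{Proof of the Structural Result}

By~\eqref{eq:key} and Lemma~\ref{lem:gap},
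\begin{equation}\label{eq:opt}
  \triangle_k(Y')\le\Cost(P;Y')\le\tau.
\end{equation}
An $\alpha$-approximate partition $A$ therefore has
$\dist(Y,X_A)^2\le\alpha\tau$, and
\[
  \dist(X_P,X_A)\le\sqrt\tau+\sqrt{\alpha\tau}\le2\sqrt{\alpha\tau}.
\]
Lemma~\ref{lem:overlap} with $\eps=8\alpha\tau$ yields Part~(a) of
Theorem~\ref{thm:main}.\qed

\subsection{The Optimal Partition is Close to the Eigenspace}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The numbers $\lVert X_P^\T f_j\rVert_2^2$ sum to $k$. By~\eqref{eq:dist}, those
with $j>k$ sum to $\dist(X_P,Y)^2$. Hence
\[
  \lkp\dist(X_P,Y)^2
  \le\sum_{j=1}^n\lambda_j\lVert X_P^\T f_j\rVert_2^2
  =\Tr(X_P^\T\LG X_P)
  =\sum_{i=1}^k\frac{|E(P_i,\overline{P_i})|}{\mu(P_i)}
  \le\tau\lkp.
\]
By the Courant--Fischer theorem, $\lambda_k$ is at most the largest eigenvalue
of the positive semidefinite matrix $X_P^\T\LG X_P$, and so at most its trace.
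\end{proof}

\subsection{Volume Overlap Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $B_j$ be the union of those clusters $A_i$ that have more than half of their
volume in $P_j$. The sets $B_1,\dots,B_k$ are disjoint. Write $a_i=\mu(A_i)$ and
$w_{ij}=\mu(A_i\cap P_j)$. Since $\min\{x,y\}\le2xy/(x+y)$,
\[
  \mu(B_j\sd P_j)=\sum_i\min\{w_{ij},\,a_i-w_{ij}\}
  \le2\sum_i\frac{w_{ij}(a_i-w_{ij})}{a_i}
  =2\Big(\mu(P_j)-\sum_i\frac{w_{ij}^2}{a_i}\Big).
\]
The entries of $X_A^\T X_P$ are $w_{ij}/\sqrt{a_i\,\mu(P_j)}$. Dividing by
$\mu(P_j)$ and summing over $j$, we obtain
\[
  \sum_{j=1}^k\frac{\mu(B_j\sd P_j)}{\mu(P_j)}
  \le2\big(k-\fro{X_A^\T X_P}^2\big)=2\dist(X_P,X_A)^2\le\eps<1.
\]
An empty $B_j$ would contribute $1$ to this sum. So the $B_j$ are $k$ disjoint
nonempty unions of the $k$ clusters of $A$, and each is a single cluster. Number
the clusters so that $A_j=B_j$. This proves the volume bound.

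For the conductance bound, note that a node of $A_i\sd P_i$ also lies in
$A_j\sd P_j$ for some $j\ne i$. Thus $\mu(A_i\sd P_i)\le\eps\nu$, where
$\nu=\min\{\mu(P_i),\mu(\overline{P_i})\}$. Passing from $P_i$ to $A_i$ changes
the size of the cut, and the volume of either side, by at most $\eps\nu$. If
$\eps\le1/2$, then
\[
  \phi(A_i)\le\frac{\phi(P_i)+\eps}{1-\eps}\le(1+2\eps)\,\phi(P_i)+2\eps.
\]
If $\eps>1/2$, the bound follows from $\phi(A_i)\le1$.
\end{proof}

\section{Analysis of Approximate Spectral Clustering}

\subsection{Approximate Spectral Embedding}

A crude form of the standard convergence bound for the Power method suffices;
compare~\cite{BKG15}. The change of basis in its proof is familiar from
randomized linear algebra~\cite{HMT11}, and the estimate for the inverse of a
Gaussian matrix from smoothed analysis~\cite{SST06}.

\begin{lem}\label{lem:power}
If $\lambda_k\le\lkp/2$ and $p\ge20\ln n/\lkp$, then $\dist(Y,\wY)\le1/n$ with
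probability at least $1-2/n$.
\end{lem}

\begin{proof}
The $k\times k$ matrix $H=Y^\T S$ has independent standard Gaussian entries and
is almost surely invertible. Let
$\Sigma=\mathrm{diag}(2-\lambda_1,\dots,2-\lambda_k)$. From
$S=YH+(I-YY^\T)S$ and $M^pY=Y\Sigma^p$ we get
\[
  M^pS\,H^{-1}\Sigma^{-p}=Y+K,
  \qquad\text{where}\quad K=M^p(I-YY^\T)\,S\,H^{-1}\Sigma^{-p}.
\]
The columns of $Y+K$ lie in the column space of $\wY$, so
\[
  \dist(Y,\wY)=\fro{(I-\wY\wY^\T)K}\le\fro K
  \le\Big(\frac{2-\lkp}{2-\lambda_k}\Big)^{p}\,\fro S\,\fro{H^{-1}}.
\]
The first factor is at most $(1-\lkp/4)^p\le n^{-5}$. By Markov's inequality,
$\fro S^2\le n^3$ except with probability $1/n$. The $i$-th row of $H^{-1}$ has
length $1/|g_i|$, where $g_i$ is the inner product of the $i$-th column of $H$
with a unit normal to the other columns. As $g_i$ is standard Gaussian,
$\Pr[|g_i|\le n^{-2}]\le n^{-2}$. Hence $\fro{H^{-1}}^2\le kn^4\le n^5$ except
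with probability $1/n$. The product of the three factors is then at most $1/n$.
\end{proof}

\subsection{Proof of Approximate Spectral Clustering}

We prove Part~(b) of Theorem~\ref{thm:main}. Lemma~\ref{lem:gap} gives
$\lambda_k\le\lkp/2$. By Lemma~\ref{lem:power} and~\eqref{eq:tau}, with
probability at least $1-2/n$,
\[
  \dist(X_P,\wY)\le\sqrt\tau+1/n\le2\sqrt\tau.
\]
In this event, the two parts of~\eqref{eq:key} show that $\wY'$ is
$\eps_0$-separated:
\[
  \triangle_k(\wY')\le4\tau\le\eps_0^2\le\eps_0^2\,\triangle_{k-1}(\wY').
\]
By Theorem~\ref{thm:ORSS}, the algorithm finds with constant probability, in
time $O(mk^2+k^4)$, a partition $A$ with
$\dist(\wY,X_A)^2=\Cost(A;\wY')\le4.01\tau$. Therefore
\[
  2\dist(X_P,X_A)^2\le2\big(2+\sqrt{4.01}\big)^2\tau\le33\tau,
\]
and Lemma~\ref{lem:overlap} shows that $A$ is $33\tau$-close to $P$. After the
$p$ multiplications by $M$, the singular value decomposition takes time
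$O(nk^2)$, and writing down $\wY'$ takes time $O(mk)$.\qed

\section{Open Problems}

The constant $10^{-14}$ in Theorem~\ref{thm:main}(b) comes only from the
threshold $\eps_0$ of Ostrovsky et al. It would be useful to have an equally
fast $k$-means algorithm with a moderate threshold, even if only for matrices
with orthonormal columns.

Theorem~\ref{thm:main}(a) needs a gap linear in $k$. A constant gap suffices to
bound the total error when the clusters are almost balanced~\cite{MS22}. Under
which conditions on the volumes does a constant gap bound the relative error of
$k$-means on every single cluster?

\appendix

\section{The Approximation Factor Must Be Bounded}\label{app:alpha}

Let $G_s$ consist of two disjoint $s$-cliques and an apex adjacent to all their
nodes. Its volume is $2s^2+2s\le4s^2$. Its normalized Laplacian has the simple
eigenvalues $0$ and $1/s$, and all others equal $1+1/s$. After division by
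$\sqrt{d(v)}$, the first unit eigenvector is the constant $\mu(G_s)^{-1/2}$. The
second is $\pm1/(\sqrt2\,s)$ on the two cliques and $0$ at the apex.

Let $k=4$ and $t=10^8$, and let $G$ be the disjoint union of $G_t$ and $G_N$
with $N\ge t$. Let $Q$ be the partition into the four cliques, with each apex
added to an adjacent clique. Its conductances are at most $1/t$, and
$\lambda_5>1$. So $\tau\le4/t$ and $\delta\le1/2$. Using the rows of the cliques
as centers gives $\Cost(Q;Y')\le2/t$. Hence $\dist(X_P,X_Q)\le4/\sqrt t$, and
$Q$ is $32/t$-close to $P$ by Lemma~\ref{lem:overlap}. In particular, two
clusters of $P$ have volume at most $8t^2$.

Place open balls of radius $1/(4t)$ around the three distinct rows of $Y'$ that
come from $G_t$, and of radius $1/(4N)$ around the two that come from the
cliques of $G_N$. These five balls are disjoint, so any four centers miss one of
them. The rows occur at least $2t$ and $N^2$ times, respectively, whence
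$\triangle_4(Y')\ge1/(8t)$. Every partition costs at most $\fro{Y'}^2=4$. So
every $4$-way partition is $\alpha$-approximate for $\alpha=32t$, and
$\alpha\tau\le128$.

Now let $A$ consist of $G_t$, the two cliques of $G_N$, and the apex of $G_N$.
Three of these clusters have volume at least $2N$. Under any numbering, one of
the three is paired with a cluster of $P$ of volume at most $8t^2$. Its relative
error is unbounded as $N\to\infty$, whereas
$\alpha\delta/(10^3k)=640\,\alpha\tau$ stays bounded.

\section{Removing a Factor of \texorpdfstring{$k$}{k} from the Running Time}
\label{app:time}

Under the hypotheses of Theorem~\ref{thm:KM}(b), we obtain its conclusion with
$O(m(k^2+\frac{\ln n}{\lkp}))$ arithmetic operations in total. For $k<10^8$ the
extra factor is a constant and Theorem~\ref{thm:main} suffices, so let
$k\ge10^8$. We replace $\wY$ by eight filtered Gaussian vectors. Clustering a
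few filtered random vectors is an idea of Tremblay et al.~\cite{TPGV16}; see
also~\cite{Mac23}. Like the choice of $p$ in~\cite{KM}, the filter depends on
$\lkp$.

\paragraph{The filter.}
Let $p=\lceil32\ln n/\lkp\rceil$ and
\[
  q(x)=\sum_{0\le j\le p\lkp/4}\binom pj
  \Big(\frac x2\Big)^j\Big(1-\frac x2\Big)^{p-j}.
\]
For $x\in[0,2]$, this is the probability that a binomial variable of mean $px/2$
is at most $p\lkp/4$. For $i\le k$, Markov's inequality and Lemma~\ref{lem:gap}
give $1-q(\lambda_i)\le2\tau$. For $i>k$, Chernoff's bound gives
$q(\lambda_i)\le e^{-p\lkp/16}\le n^{-2}$. By~\eqref{eq:tau} and $\delta\le1/2$,
\[
  \fro{q(\LG)-YY^\T}^2\le4k\tau^2+n^{-3}\le\tau.
\]
With Lemma~\ref{lem:gap}, this yields
$\fro{q(\LG)-X_PX_P^\T}^2\le(1+\sqrt2)^2\tau\le6\tau$.

\paragraph{The embedding.}
Let $S\in\R^{n\times8}$ be standard Gaussian, and let $Z=q(\LG)S$. Horner's rule
in $I-\LG/2$, with the matrices $(\LG/2)^jS$ computed along the way, yields $Z$
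in time $O(mp)$. Put $H=X_P^\T S$ and $\eta=\fro{Z-X_PH}$. Then
$\mathbb E\,\eta^2\le48\tau$. So with probability at least $0.99$,
\[
  \eta^2\le4800\,\tau\le(8k)^{-2}.
\]

The matrix $H$ is standard Gaussian, and $X_P'$ has $k$ distinct rows. If $w$ is
the difference of two of them, then $\lVert wH\rVert_2^2/\lVert w\rVert_2^2$ has
the $\chi^2_8$ distribution, whose density is at most $x^3/96$. It is below
$k^{-1/2}$ with probability at most $1/(384k^2)$. With probability at least
$0.99$, this happens for no pair. The cost of a cluster is the sum of its
squared pairwise distances divided by its size. Together with~\eqref{eq:cost},
this gives for every row partition $R$
\begin{equation}\label{eq:sketch}
  k^{-1/4}\sqrt{\Cost(R;X_P')}\le\sqrt{\Cost(R;X_P'H)}
  \le\sqrt{\Cost(R;Z')}+\eta.
\end{equation}

\paragraph{The clustering.}
Since $\Cost(P;X_P'H)=0$, we have $\sqrt{\triangle_k(Z')}\le\eta$. By
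\eqref{eq:key} and~\eqref{eq:sketch},
$\sqrt{\triangle_{k-1}(Z')}\ge k^{-1/4}-\eta\ge k^{-1/4}/2$. The ratio of the
two is at most $k^{-3/4}/4\le\eps_0$, so Theorem~\ref{thm:ORSS} applies to $Z'$.
With constant probability it yields, in time $O(mk+k^3)=O(mk)$, a partition $A$
of cost at most $4\eta^2<\triangle_{k-1}(Z')$. By \eqref{eq:key}
and~\eqref{eq:sketch} again,
\[
  2\dist(X_P,X_A)^2\le18\sqrt k\,\eta^2\le86400\sqrt k\,\tau
  \le320k\tau=\frac{2\delta}{10^3k},
\]
and Lemma~\ref{lem:overlap} completes the proof.

\end{document}
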